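\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newcommand{\eps}{\epsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\OO}{\mathcal O}
\newcommand{\bc}{\overline c}
\DeclareMathOperator{\re}{Re}

\title{Minimum Wave Speed and Exponential Asymptotics in the Zeldovich-Frank-Kamenetskii System at Arbitrary Lewis Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study planar flames in the Zeldovich-Frank-Kamenetskii (ZFK) system with inverse Zeldovich number $0<\eps\ll1$ and Lewis number $L$. Uniformly for all $L$ bounded away from zero, we prove that travelling waves exist precisely for speeds $c\ge\bc$, where $\bc=(1+2\eps L)^{-1/2}(1+\OO(\eps))$. For each fixed $L$ we then determine the exact regularity of $\bc$ at $\eps=0$. It is $C^\infty$, of optimal Gevrey order two, and never analytic. Its Taylor coefficients grow factorially, according to one explicit law if $L$ is an integer and another if it is not. The Taylor series is resurgent, and is Borel summable in all directions but one. The speed differs from the Borel sum by an exponentially small amount, which we describe by a convergent expansion. Smoothness was previously known only for $L=1$, and the results on its optimal form are new in that case too. The main idea is to continue the wave to complex temperatures, on both sides of the cold boundary.
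\end{abstract}

\section{Introduction}

The rate of an Arrhenius reaction depends exponentially on temperature. At large activation energy a premixed flame therefore consists of a thin \emph{reactive-diffusive zone} and a broad \emph{convective-diffusive zone}. Matching the two is the method of \emph{high activation energy asymptotics (HAEA)}, which goes back to \cite{ZFK}; see \cite{CS}. It produces a power series for the flame speed. We ask what this series means, and how much of the speed it captures, for the system
\begin{equation}\label{pde}
\theta_t=\theta_{XX}+\omega,\qquad Y_t=L^{-1}Y_{XX}-\omega,\qquad
\omega=\frac{\theta Y}{2L\eps^2}\,\e^{-(1-\theta)/\eps}.
\end{equation}
Here $\theta$ is the reduced temperature, $Y$ the fuel fraction, $L>0$ the Lewis number and $\beta=1/\eps$ the Zeldovich number. The scalar ZFK equation is the case $L=1$, $Y=1-\theta$.

For related reaction rates, two terms of the series were found formally by Bush and Fendell \cite{BF}, and the leading term was justified by Berestycki, Nicolaenko and Scheurer \cite{BNS}. A rigorous two-term expansion for cut-off kinetics with $L=1$ is given in \cite{FB}. The existence of a threshold speed for $L\ge1$ goes back to Marion \cite{Mar}.

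Two works are closest to ours. Jelbart, Kristiansen and Szmolyan \cite[Thm.~4.1]{JKS} treated $L=1$ by geometric blow-up. They classified the waves with speeds in a bounded interval, proved that the minimum speed $\bc(\eps)$ is $C^\infty$ at $\eps=0$, and computed $\bc'(0)$. Jelbart \cite{J} then showed, for each fixed $L$, that there is a unique strong connection and that its speed is continuous in $\eps$. He also treated the joint limits $\eps\to0$, $L\to\infty$ with $\eps L$ small or large. The intermediate regime $\eps L\asymp1$ is left open there, and \cite[Rem.~2.5]{J} suggests, without proof, that smoothness really is lost when $L\ne1$.

We go beyond these results in three ways.
\begin{enumerate}
\item[(i)] We classify the waves for all $c>0$, uniformly in $L\ge L_0>0$. A single formula gives the minimum speed, including in the regime left open in \cite{J}.
\item[(ii)] We prove that $\bc$ is $C^\infty$ for every $L$, so that no loss of smoothness occurs. We find its optimal Gevrey class and the asymptotics of its Taylor coefficients.
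\item[(iii)] We represent $\bc$ exactly, with all its exponentially small corrections, and continue the Borel transform of its Taylor series to all sheets.
\end{enumerate}
The summability tools are classical \cite{Bal,LR}. Obtaining large-order behaviour from an exponentially small discontinuity is an idea of Bender and Wu \cite{BW}. The link between such discontinuities and Borel singularities belongs to \'Ecalle's theory of resurgence \cite{Sau}.

Section \ref{s2} sets up the problem, and Section \ref{s3} describes the two zones. The main results are stated in Section \ref{s4} and proved in Section \ref{s5}. Section \ref{s6} contains a summary and outlook.

\section{The ZFK system and HAEA}\label{s2}

Let $z=X+ct$ with $c>0$. After one integration, travelling waves of \eqref{pde} satisfy
\begin{equation}\label{ode}
\dot\theta=\eta,\qquad \dot\eta=c\eta-\omega,\qquad \dot Y=L\big(c(\theta+Y-1)-\eta\big).
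\end{equation}
A \emph{wave} is an orbit from $p_-=(0,0,1)$ to $p_+=(1,0,0)$ with $0<\theta<1$. If $L=1$, every bounded orbit has $Y=1-\theta$, and \eqref{ode} reduces to the system of \cite{JKS}. The speeds in \cite{J} are $\sqrt L$ times ours. We put
\[
x=\frac{1-\theta}{\eps},\quad y=\frac{Y}{\eps L},\quad \mu=\eps c,\quad \nu=\mu L,\quad g(x)=(1-\eps x)\e^{-x},\quad J=\eta+\mu x.
\]
With $x$ as the independent variable, \eqref{ode} becomes
\begin{equation}\label{in}
J'=\frac{gy}{2\eta},\qquad y'=\frac{J-\nu y}{\eta}=1+\frac{\mu(x-Ly)}{\eta},\qquad \eta=J-\mu x .
\end{equation}

\subsection{Formal construction of the minimal wave}
Set $\eps=\mu=0$ in \eqref{in}, but retain $\nu$. The resulting system has a first integral, and the orbit through $p_+$ satisfies $\eta^2+2\nu\eta+(1+y)\e^{-x}=1$. Matching with the outer solution $\eta=c\theta$ requires $\eta\to c$ as $x\to\infty$. This suggests that the minimal wave has $Q\approx1$, where
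\[
Q:=c^2+2\nu c=c^2(1+2\eps L).
\]
When $\nu=0$ as well, the orbit is $y=x$, $\eta=h(x)$. Here and below,
\[
h(x)=\sqrt{1-(1+x)\e^{-x}},\qquad I=\int_0^\infty(1-h)\,\dd x\approx1.34405 .
\]

\section{Geometric analysis of the two zones}\label{s3}

\subsection{Equations in the reactive-diffusive zone}

\begin{lemma}\label{hot}
Let $0<\eps\le1/4$ and $c,L>0$. The stable manifold of $p_+$ is one-dimensional. Its branch in $\theta<1$ is a graph over $0<x<\beta$, on which $\eta>0$ and $J$ is increasing. Moreover,
\begin{gather}
y=\frac xL+\Big(1-\frac1L\Big)\int_0^x\exp\Big(-\int_r^x\frac{\nu}{\eta}\Big)\dd r,\label{yrep}\\
\nu y\le J,\qquad J\ge\frac{\min(x,1)}{8(1+\nu)},\label{low}
\end{gather}
so that $y$ lies between $x$ and $x/L$. The function $H=J^2+2\nu J+gy$ satisfies
\begin{equation}\label{H}
H'=g-\eps y\e^{-x}+\frac{\mu x}{\eta}\,g\,(1+y),\qquad H(0)=0.
\end{equation}
\end{lemma}

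\begin{proof}
The eigenvalues at $p_+$, multiplied by $\eps$, are the roots of $(\lambda-\mu)(2\lambda(\lambda-\nu)-1)$. The only negative root is $-\alpha$, where $2\alpha(\alpha+\nu)=1$. Along the branch, $\eta\sim\alpha x$ and $y\sim2\alpha(\alpha+\mu)x$ as $x\to0$.

As long as $\eta>0$, the linear equation for $y-x/L$ gives \eqref{yrep}. Since $y>0$ and $(\eta^2)'=gy-2\mu\eta$, the function $\eta$ cannot reach zero in $(0,\beta)$. The function $f=J-\nu y$ solves $f'+\nu f/\eta=J'>0$ with $f(0)=0$, and so it is positive.

Let $m=\inf_{(0,1]}J/x>0$. As $\eta\le J$, we have $y'\ge1-\nu y/(mx)$ on $(0,1]$, and hence $y\ge mx/(m+\nu)$. On the same interval $(J^2)'\ge gy\ge y/4$. Thus $m(m+\nu)\ge1/8$, which gives \eqref{low}.

Finally, \eqref{H} follows from $(J^2)'=gyJ/\eta$, $2\nu J'=g(J/\eta-y')$ and $g+g'=-\eps\e^{-x}$.
\end{proof}

\subsection{Equations in the convective-diffusive zone}

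As in \cite[Lemma 3.1]{JKS}, we blow up $p_-$. Let
\[
u=\beta\theta=\beta-x,\qquad V=\frac{\eta}{c\theta}=1+\frac{J-c}{c\theta},\qquad a=\frac{\e^{-1/\eps}}{2Lc^2\eps^2}.
\]
With $cz$ as time we obtain
\begin{equation}\label{cold}
\dot u=uV,\qquad \dot V=V(1-V)-aY\e^u,\qquad \dot Y=L\big(Y-1-\eps u(V-1)\big).
\end{equation}
Let $V_w\le V_s$ be the roots of $V(1-V)=a$, when they are real.

\begin{lemma}\label{crit}
The branch in Lemma \ref{hot} is a wave if and only if $\eta\to0$ as $x\to\beta$, or equivalently $J\le c$ on $(0,\beta)$. Along a wave, $V$ tends to $V_s$ or to $V_w$ as $z\to-\infty$.
\end{lemma}

\begin{proof}
The increasing function $J$ has the limit $c+\eta(\beta^-)\ge c$. If $\eta(\beta^-)>0$, the orbit crosses $\theta=0$. Otherwise it approaches the invariant line $\theta=\eta=0$ as $z\to-\infty$, and $\dot Y=Lc(Y-1)+o(1)$ gives $Y\to1$. In that case $V\in(0,1]$ is a bounded solution of $\dot V=V(1-V)-a+o(1)$. It therefore converges to a root.
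\end{proof}

We call the wave \emph{strong} if $V\to V_s$, and \emph{weak} otherwise. For small $a$, the point $(0,V_s,1)$ is a hyperbolic saddle of \eqref{cold}. The strong waves lie on its two-dimensional unstable manifold $W^{uu}$. For $a=0$ this manifold is the plane $V=1$, on which $\dot u=u$ and $\dot Y=L(Y-1)$. Fix $R>0$, and regard $a$ and $\eps$ as independent small complex parameters. By the analytic unstable manifold theorem, followed by a flow of finite time, $W^{uu}$ contains a holomorphic graph
\begin{equation}\label{Wuu}
V=1+aG(u,Y,a,\eps)
\end{equation}
over a complex neighbourhood of the box $[0,R]\times[0,\max(1,L)]$. By Lemma \ref{hot}, the $(u,Y)$-projection of the real branch stays in this box for $0<u\le R$.

\subsection{Singular heteroclinic orbits}
In the $(\theta,\eta)$-plane, define
\[
\Gamma_c=\big\{(\theta,\max\{0,1-c(1-\theta)\}):0\le\theta\le1\big\}\cup\big(\{1\}\times[0,1]\big).
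\]
For $c\ge1$ this is the singular orbit of \cite{JKS}.

\section{The main results}\label{s4}

\begin{thm}\label{T1}
Fix $L_0>0$. There are $\eps_0,C>0$ such that for all $\eps\in(0,\eps_0)$ and all $L\ge L_0$ there is a speed $\bc=\bc(\eps,L)$ with
\begin{equation}\label{uniform}
\big|\bc\,\sqrt{1+2\eps L}-1\big|\le C\eps
\end{equation}
and the following properties.
\begin{enumerate}
\item[(i)] There is no wave for $0<c<\bc$.
\item[(ii)] There is exactly one wave for each $c\ge\bc$. It is strong if $c=\bc$ and weak if $c>\bc$.
\item[(iii)] For fixed $L$ there are $\mu_0,C_1>0$ such that, for small $\eps$ and all $c\in[\bc,\mu_0/\eps]$, the Hausdorff distance $\Delta_H$ between $\Gamma_c$ and the $(\theta,\eta)$-projection of the wave satisfies
\[
C_1^{-1}\,c\eps\log\frac1{c\eps}\le \Delta_H\le C_1\,c\eps\log\frac1{c\eps}.
\]
\end{enumerate}
\end{thm}

The lower bound on $L$ is needed in \eqref{uniform}. Indeed, a wave requires $a\le1/4$, which forces $c\to\infty$ as $L\to0$ with $\eps$ fixed.

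For a formal series $\hat\phi=\sum f_n\eps^n$, let $\mathcal B\hat\phi(\xi)=\sum_{n\ge1}f_n\xi^{n-1}/(n-1)!$. The series is \emph{Borel summable in the direction $\vartheta$} if $\mathcal B\hat\phi$ converges near $0$ and extends, with at most exponential growth, to a sector around $\arg\xi=\vartheta$. Its sum is then $f_0+\int_0^{\infty\e^{i\vartheta}}\e^{-\xi/\eps}\mathcal B\hat\phi\,\dd\xi$. We write $\mathcal S_+\hat\phi$ for the sum in the directions $0<\vartheta\ll1$.

\begin{thm}\label{T2}
Fix $L>0$ and put $\bc(0)=1$. Let $k_0=2$ if $L$ is an integer, and $k_0=1$ otherwise. There are $\eps_0,C>0$ such that the following hold.
\begin{enumerate}
\item[(i)] $\bc\in C^\infty([0,\eps_0])$, with $\bc'(0)=I-L$ and $|\bc^{(n)}|\le C^{n+1}(n!)^2$ for all $n$.
\item[(ii)] The coefficients of the Taylor series $\hat c=\sum c_n\eps^n$ satisfy
\[
c_n=\big(1+\OO(n^{-1})\big)\times
\begin{cases}
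\dfrac{\Gamma(n+1-L)}{2\,\Gamma(1-L)},&L\notin\mathbb N,\\[3mm]
\dfrac{(n+2)!}{2^{n+5}L^2},&L\in\mathbb N.
\end{cases}
\]
In particular, $\hat c$ diverges, and the exponent $2$ in (i) cannot be lowered.
\item[(iii)] $\hat c$ is Borel summable in every direction $\vartheta\in(0,2\pi)$. The transform $\mathcal B\hat c$ is singular at $k_0$, and it continues analytically along every path from $0$ in $\C\setminus\{k_0,k_0+1,k_0+2,\dots\}$.
\item[(iv)] There are series $\hat\phi_{jk}$, Borel summable in the same directions, such that $|\mathcal S_+\hat\phi_{jk}|\le C^{j+k}$ and
\begin{equation}\label{trans}
\bc(\eps)=\mathcal S_+\hat c\,(\eps)+\eps\sum_{k\ge1}\sum_{j\ge0}\eps^{jL}\big(\eps^{-2}\e^{-1/\eps}\big)^k\,\mathcal S_+\hat\phi_{jk}(\eps)
\end{equation}
for $0<\eps\le\eps_0$. The double series converges absolutely. Moreover,
\begin{equation}\label{trunc}
\bc(\eps)=\sum_{0\le n<1/\eps}c_n\eps^n-\frac{\e^{-1/\eps}}{2L\eps}\Big(1+\OO\big(\eps^{\min(1,L)}\big)\Big).
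\end{equation}
\end{enumerate}
\end{thm}

\begin{remark}
For the scalar equation of \cite{JKS} we have $c_n\sim(n+2)!/2^{n+5}$. The smallest term of the HAEA series is therefore $\e^{-2/\eps}$, up to a power of $\eps$. This greatly overstates the accuracy of the series: by \eqref{trans} and \eqref{trunc}, even its Borel sum misses the speed by about $\e^{-1/\eps}/(2\eps)$.
\end{remark}

\section{Complex continuation and proof}\label{s5}

\subsection{Localisation of the minimum speed}

In this subsection $L\ge L_0$, and constants depend only on $L_0$. Put $M=\max(1,1/L_0)$, so that $y\le Mx$, and let $x_1=4\log\beta$.

\begin{proposition}\label{loc}
There is an $A>0$ such that the following hold for small $\eps$.
\begin{enumerate}
\item[(a)] If $Q<1-A\eps$, there is no wave.
\item[(b)] If $Q\ge1/2$, there is a weak wave if and only if $V<1-\eps$ at some $x\in[x_1,\beta)$.
\item[(c)] If $Q>1+A\eps$, there is a weak wave.
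\end{enumerate}
\end{proposition}

\begin{proof}
(a) For a wave, \eqref{H} gives
\[
Q=H(\beta^-)\ge\int_0^\beta(g-\eps Mx\e^{-x})\,\dd x\ge1-(M+1)\eps .
\]

(b) Necessity is clear, since $V_w\le1/2$. At points where $V\le1$ we have $J\le c$, and so $y\le\min(M\beta,1/(\eps L))$. If also $x\ge x_1$, then
\[
aY\e^u=\frac{\beta y\e^{-x}}{2c^2}\le\beta(1+2\eps L)\,y\,\e^{-x}=\OO(\eps^2).
\]
Hence $\dot V>0$ at $V=1-\eps$, and the inequality $V<1-\eps$ persists as $z$ decreases. By Lemma \ref{crit} there is a wave. The same estimate gives $a=\OO(\eps^2)$, so $V_s>1-\eps$ and the wave is weak.

(c) If $J(x_1)\le c(1-\eps)$, then $V(x_1)<1-\eps$ and (b) applies. Suppose instead that $J(x_1)>c(1-\eps)$. At $x_1$ we then have $\eta\ge c/2$ and $J\le2\eta$. Also
\[
\eta(x_1)^2\le\int_0^{x_1}gy\,\dd x\le\min\big(M,J(x_1)/\nu\big).
\]
Therefore $c\le2\sqrt M$ and $\nu c\le4$, so that $\mu(1+\nu)=\OO(\eps)$. By \eqref{low},
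\[
\eta\ge\frac{\min(x,1)}{16(1+\nu)},\qquad \frac{\mu x}{\eta}\le C\eps(1+x)\qquad\text{on }(0,x_1].
\]
Now \eqref{H} yields $(1-\eps)^2Q\le H(x_1)\le1+C\eps$. This is impossible if $A$ is large.
\end{proof}

\subsection{Continuation to complex temperatures}

From now on $\eps$ may be complex. We write
\[
c=1+\eps s,\qquad |s|\le S,
\]
where $S>|I-L|+2$ is arbitrary but fixed. Up to and including Lemma \ref{window}, all estimates are uniform for $L$ in compact subsets of $(0,\infty)$.

In the coordinates $(x,\eta/x,y/x)$, with time $\log x$, the branch of Lemma \ref{hot} is the unstable manifold of a saddle. For $\eps=\mu=0$ this saddle is $(0,1/\sqrt2,1)$, with eigenvalues $1,-2,-1$. On any fixed interval $[0,x_0]$ the branch is therefore holomorphic in $(\eps,\mu)$ near $(0,0)$, and
\begin{equation}\label{start}
\eta=h+\OO(\eps x),\qquad y=x+\OO(\eps x).
\end{equation}

Fix $\delta\in(0,1)$, and choose $x_0\ge1$ such that $(1+x_0+t)\e^{-x_0-\delta t}\le1/4$ for all $t\ge0$. An infinite polygonal path $x(t)$ from $x_0$, parametrised by arclength, is \emph{admissible} if
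\[
\re x(t)\ge x_0+\delta t,\qquad |\beta-x(t)|\ge R\qquad(t\ge0).
\]
Such paths lie in a sector on which $h$ is holomorphic and $|h-1|\le1/4$. Along them we use the continuous branch of
\[
\kappa=\frac{J-\nu y}{c}\Big(\frac\eta c\Big)^{-L}.
\]
Both $J$ and $\kappa$ would be constant in the absence of the reaction. Indeed, \eqref{in} gives
\begin{equation}\label{kap}
\kappa'=\frac1c\Big(\frac\eta c\Big)^{-L}\Big(1-L\,\frac{J-\nu y}{\eta}\Big)J'.
\end{equation}

\begin{lemma}\label{path}
For $R$ large and $\eps$ small, the solution continues along every admissible path. It satisfies $|J-h|\le C|\eps|$ and $|J'|+|\kappa'|\le C\e^{-\delta t/4}$, with $C$ independent of $R$. The limits as $t\to\infty$ satisfy
\[
J_\infty=1+(I-L)\eps+\OO(\eps^2),\qquad \kappa_\infty=1+\OO(\eps).
\]
\end{lemma}

\begin{proof}
Put $v=\eta/(1-\eps x)$, and take $R\ge\max(1,12L/\delta)$. Then
\begin{equation}\label{geom}
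\frac1{|\beta-x|}\le|\eps|(1+|x|),\qquad \frac{|\eps x|}{|\beta-x|}\le\frac1R+|\eps| .
\end{equation}
System \eqref{in} gives
\begin{gather*}
(y-x)'=\frac cv\,\frac{(1-L)x-L(y-x)}{\beta-x},\qquad
(J-h)'=\frac{\e^{-x}}2\Big(\frac yv-\frac xh\Big),\\
v-J=\frac{(J-c)x}{\beta-x}.
\end{gather*}
Work on an initial piece of the path on which $|v-h|\le1/4$. There $|c/v|\le3$. The first equation, \eqref{start} and Gronwall's inequality give
\[
|y-x|\le C|\eps|(1+t)^3\e^{\delta t/4}.
\]
The third equation gives $|v-h|\le(1+|x|)|J-h|+C|\eps|(1+t)^2$. The second then yields
\[
|(J-h)'|\le C(1+t)^3\e^{-\delta t}\big(|J-h|+|\eps|\e^{\delta t/4}\big).
\]
Hence $|J-h|\le C|\eps|$ and $|v-h|\le C|\eps|(1+t)^2$, with $C$ independent of $R$.

Now insert $|J-c|\le C|\eps|+C(1+t)\e^{-\delta t}$ into the third equation and use \eqref{geom}. This gives $|v-h|\le C(|\eps|+1/R)$, which is less than $1/8$ for $R$ large and $\eps$ small. The assumption $|v-h|\le1/4$ therefore persists along the whole path.

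By \eqref{geom}, $|1-\eps x|^{-1}\le1+|x|$. Integrating the derivative along the path, we see that $(1-\eps x)^{-1}$ and $(1-\eps x)^{-L}$ both equal $1+\OO(\eps(1+t)^C)$. Together with \eqref{kap} and the bounds above, this gives
\[
J'=h'+\OO(\eps\e^{-\delta t/4}),\qquad \kappa'=(h^{1-L})'+\OO(\eps\e^{-\delta t/4}).
\]
This proves all the claims except the expansion of $J_\infty$.

For that expansion, integrate $(J^2)'=gy+2\mu xJ'$ along $[0,x_0]$ followed by the path. Integrating by parts, and using $x\e^{-x}/h=2h'$, we have
\[
\int y\e^{-x}=1+\mu\int\frac{(x-Ly)\e^{-x}}{\eta}=1+2(1-L)\eps+\OO(\eps^2).
\]
Moreover $\int xy\e^{-x}=2+\OO(\eps)$ and $\int xJ'=I+\OO(\eps)$. Thus $J_\infty^2=1+2(I-L)\eps+\OO(\eps^2)$.
\end{proof}

We use the following conventions. A function is \emph{defined on $\mathbb S$} if it is holomorphic, for small $|\eps|$, on each closed subsector of $-\pi/2<\arg\eps<5\pi/2$ on the Riemann surface of the logarithm. Radii and constants may depend on the subsector. We use $\mathbb H$ in the same way for $|\arg\eps|<\pi/2$. A function $\phi$ on $\mathbb S$ has two determinations on $\mathbb H$:
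\[
\phi_+(\eps)=\phi(\eps),\qquad \phi_-(\eps)=\phi(\eps\e^{2\pi i}).
\]

Let $\ell_\pm$ be the polygonal path $R\to R\mp iR\to-\infty\mp iR$ in the $u$-plane. For $\eps\in\mathbb H$, let $\gamma_\pm$ run straight from $x_0$ to $\beta-R$ and then follow $x=\beta-u$, $u\in\ell_\pm$. On each closed subsector these paths are admissible, provided that $\delta$, and then $\eps$, are small.

We integrate along $\gamma_+$ when $|\arg\eps|<\pi/2$, along the real half-line when $\pi/8<\arg\eps<15\pi/8$, and along $\gamma_-$ when $|\arg\eps-2\pi|<\pi/2$. In each case the limits are holomorphic in $(\eps,s)$, since the paths can be parametrised holomorphically in $\beta$.

The three definitions agree on the overlaps. There, multiplying the imaginary part of $\gamma_\pm$ by a factor in $[0,1]$ deforms it to the half-line through admissible paths. The limits are unchanged because $J'$ and $\kappa'$ decay. By the identity theorem, they are also independent of $\delta$, $x_0$ and $R$. We have thus obtained holomorphic functions on $\mathbb S\times\{|s|<S\}$:
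\begin{equation}\label{WK}
W(\eps,s):=\frac{J_\infty-c}{\mu}=I-L-s+\OO(\eps),\qquad K(\eps,s):=\kappa_\infty=1+\OO(\eps).
\end{equation}
Since $S$ is arbitrary, these estimates may be differentiated with respect to $s$.

\subsection{Passage around the cold boundary}

For $\eps\in\mathbb H$ put
\[
w=\frac{J-c}{\mu},\qquad b=\eps^L\kappa,\qquad q=\frac\eta\mu=u+w .
\]
Then $Y=1+\eps w-bq^L$. Here $q^L=u^L(1+w/u)^L$ and $\eps^L$ are taken with principal branches; this is consistent because $\re u>0$ on the first segment of $\gamma_\pm$. Equations \eqref{in} and \eqref{kap} become
\begin{equation}\label{wb}
\frac{\dd w}{\dd u}=-a\,\frac{u\e^u}{q}\big(1+\eps w-bq^L\big),\qquad
\frac{\dd b}{\dd u}=\Big(\eps q^{-L}-\frac{Lb}{q}\Big)\frac{\dd w}{\dd u}.
\end{equation}
By Lemma \ref{path}, the values $(w_R,b_R)$ at $u=R$ satisfy $|w_R|\le R/4$ and $b_R=\OO(\eps^L)$ if $R$ is large.

Regard $a$ and $\eps$ in \eqref{wb} as independent parameters. For $|w|\le R/2$ and $|b|\le1$, the right-hand side is holomorphic and is $\OO(a|u|^C\e^{\re u})$ on $\ell_\pm$. Picard iteration therefore gives transition maps $T_\pm$ from $u=R$ to the ends of $\ell_\pm$. They are holomorphic in $(w,b,a,\eps)$ and equal the identity when $a=0$. By construction,
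\[
(W_\pm,\eps^LK_\pm)=T_\pm(w_R,b_R).
\]
Let $N=T_-\circ T_+^{-1}$. This is the transition map along a Hankel contour, which encircles the negative $u$-axis anticlockwise. Deforming the contour shows that $N$ is independent of $R$ for $|w|,|b|\le1/2$ and small $a,\eps$. Hence, for $s$ near $I-L$,
\begin{equation}\label{stokes}
(W_-,\eps^LK_-)=N(W_+,\eps^LK_+,a,\eps),\qquad N(w,b,0,\eps)=(w,b).
\end{equation}

\begin{lemma}\label{mono}
The first component $N_1$ of $N$ satisfies
\[
N_1(0,b,a,\eps)=\frac{2\pi i\,ab}{\Gamma(-L)}+\OO(a^2).
\]
If $L\in\mathbb N$, then $N_1(0,b,a,\eps)=-2\pi i\,a^2\big(1+\OO(|b|+|a|+|\eps|)\big)$.
\end{lemma}

\begin{proof}
Start with $w=0$. To first order in $a$, the change in $w$ is $-a\int\e^u(1-bu^L)\,\dd u$. Hankel's formula $\int\e^uu^L\dd u=2\pi i/\Gamma(-L)$ gives the first claim.

If $L\in\mathbb N$, this term vanishes, so that $N_1(0,b,a,\eps)/a^2$ is holomorphic. To find its value at the origin, take $b=\eps=0$. Then $b\equiv0$ and $w=-a\e^u+\OO(a^2)$. Consequently
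\[
\frac{\dd w}{\dd u}=-a\e^u-a^2\frac{\e^{2u}}u+\OO(a^3),
\]
with an integrable remainder. The integral along the contour is $-2\pi ia^2+\OO(a^3)$.
\end{proof}

\begin{lemma}\label{window}
For small $\eps>0$ there is an $\bar s=I-L+\OO(\eps)$ with the following property. For real $|s|\le S-1$, there is no wave if $s<\bar s$, a strong wave if $s=\bar s$, and a weak wave if $s>\bar s$. At $s=\bar s$,
\begin{equation}\label{bif}
W_+=a\,D(\eps^LK_+,a,\eps),
\end{equation}
where $D$ is a fixed function, holomorphic near the origin, with $D(0,0,0)=1$.
\end{lemma}

\begin{proof}
Since $V=1+w/u$, the position of the branch relative to the graph \eqref{Wuu} at $u=R$ is given by the sign of
\[
\Delta(s)=w_R-Ra\,G(R,Y|_{u=R},a,\eps).
\]
As $w_R=W_++\OO(a)$, we have $\Delta=I-L-s+\OO(\eps)$ for complex $|s|<S$. Thus $\Delta$ is strictly decreasing on $[-S+1,S-1]$, and it has one zero $\bar s$ there.

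The graph is invariant, so the branch stays on the same side of it for $0<u\le R$. If $\Delta=0$, the branch is a strong wave. If $\Delta<0$, then $V$ is bounded, so the branch is a wave by Lemma \ref{crit}. It is weak because it does not lie on the graph. If $\Delta>0$, then $V\ge1-\OO(a)$, and the branch can be neither a weak nor a strong wave.

By the implicit function theorem, the section $u=R$ of \eqref{Wuu} near $b=0$ is a holomorphic graph $w=\OO(a)$ over $b$. So is its image under $T_+$, which proves \eqref{bif}. Finally, take $b=\eps=0$. The corresponding orbit in $W^{uu}$ has $Y\equiv1$, $w|_{u=0}=0$ and $\dd w/\dd u=-a\e^u(1+\OO(a))$. Hence $w\to a+\OO(a^2)$ at the end of $\ell_+$, and $D(0,0,0)=1$.
\end{proof}

\subsection{Completing the proof of Theorem \ref{T1}}

A wave must coincide with the branch in Lemma \ref{hot}, so it is unique. For $L$ in a compact set, $|Q-1|\le A\eps$ implies $|s|\le S-1$ for a suitable $S$. Proposition \ref{loc} and Lemma \ref{window} then prove (i), (ii) and \eqref{uniform}, with $\bc=1+\eps\bar s$. This covers every fixed $L$, and it covers $L_0\le L\le1$ uniformly.

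For uniformity in $L\ge1$ we use a comparison argument of the classical kind (cf.~\cite{Mar}). Take two speeds $c_1<c_2$, and let $q_i=\eta_i/\mu_i$. Near $x=0$ we have $q_2<q_1$, since $\alpha/\mu$ decreases with $\mu$. At a first point of equality, \eqref{yrep} would give $y_2\le y_1$. The equation $q'=-1+gy/(2\mu^2q)$ would then give $q_2'<q_1'$, a contradiction. Thus $V_2<V_1$ on $(0,\beta)$.

If $c_1$ carries a wave, it follows that $c_2$ does too. The latter wave is weak, because $V_s$ at speed $c_2$ exceeds both roots at speed $c_1$. Let $\bc$ be the infimum of the wave speeds. It satisfies \eqref{uniform} by Proposition \ref{loc}. Non-existence is an open condition in $c$ by Lemma \ref{crit}, so $\bc$ carries a wave. Existence of a weak wave is an open condition by Proposition \ref{loc}(b), so this wave is strong.

To prove (iii), fix $L$ and let $\mu\le\mu_0$ be small. Note that $\eps\le2\mu$. Put $\Lambda=\log(1/\mu)$. On $(0,4\Lambda]$, \eqref{low} gives $\eta\ge\min(x,1)/32$. By \eqref{in}, it follows that
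\[
y=x\big(1+\OO(\mu(1+x))\big),\qquad (J^2)'=x\e^{-x}\big(1+\OO(\mu(1+x))\big).
\]
Therefore
\begin{equation}\label{h1}
\eta=h(x)-\mu x+\OO(\mu),\qquad 0\le x\le4\Lambda .
\end{equation}
On $[4\Lambda,\beta)$, both $gy$ and its integral are less than $\mu^2$. So $\eta'<0$ whenever $\eta\ge\mu$, and $J$ increases by at most $\mu$ before $\eta$ falls to $\mu$. Thus
\begin{equation}\label{h2}
\eta=\max(0,1-\mu x)+\OO(\mu),\qquad 4\Lambda\le x<\beta .
\end{equation}
As $\mu x=c(1-\theta)$, the part \eqref{h2} of the wave follows $\Gamma_c$ to within $\OO(\mu)$. The part \eqref{h1} is at Hausdorff distance $\OO(\mu\Lambda)$ from $\{1\}\times[0,1]$, and the remaining piece of $\Gamma_c$ lies within $\OO(\mu\Lambda)$ of $(1,1)$. This proves the upper bound.

For the lower bound, $h\le1-\e^{-x}/2$ gives $\max\eta\le1-\mu\Lambda+\OO(\mu)$, whereas $(1,1)\in\Gamma_c$. \qed

\subsection{Completing the proof of Theorem \ref{T2}}

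Let $\mathcal A$ be the class of bounded functions $\phi$ on $\mathbb S$ for which $\phi_+-\phi_-$ is exponentially small on $\mathbb H$. We use the following classical facts \cite{Bal,LR}.
\begin{itemize}
\item (Ramis--Sibuya) Each $\phi\in\mathcal A$ has a Gevrey-1 expansion $\hat\phi=\sum f_n\eps^n$. That is, $|\phi-\sum_{n<m}f_n\eps^n|\le C^{m+1}m!\,|\eps|^m$ on each closed subsector.
\item (Watson) In this situation $\hat\phi$ is Borel summable in every direction $\vartheta\in(0,2\pi)$, with sum $\phi$. In particular, $\mathcal S_+\hat\phi=\phi_+$.
\item A function with a Gevrey-1 expansion on a sector satisfies $|\phi^{(n)}|\le C^{n+1}(n!)^2$ on smaller sectors.
\end{itemize}
For small $r$, and for $|\eps|<r$ with $0<\arg\eps<2\pi$, Cauchy's theorem gives
\begin{equation}\label{CH}
\phi(\eps)=\frac1{2\pi i}\int_0^r\frac{\phi_+(\tau)-\phi_-(\tau)}{\tau-\eps}\,\dd\tau+\frac1{2\pi i}\int_{|\tau|=r}\frac{\phi(\tau)}{\tau-\eps}\,\dd\tau .
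\end{equation}
Hence
\begin{equation}\label{disp}
f_n=\frac1{2\pi i}\int_{1/r}^\infty(\phi_+-\phi_-)(1/\beta)\,\beta^{n-1}\,\dd\beta+\OO(r^{-n}).
\end{equation}

\paragraph{Step 1: The exact expansion.}
Introduce independent complex parameters $\rho,\zeta$, and consider the equation
\begin{equation}\label{aux}
W(\eps,s)=\frac{\zeta}{2Lc^2}\,D\Big(\rho K(\eps,s),\frac{\zeta}{2Lc^2},\eps\Big),\qquad c=1+\eps s .
\end{equation}
By \eqref{WK} and Rouch\'e's theorem, it has a unique solution $s(\eps,\rho,\zeta)$ near $I-L$. This solution is holomorphic and bounded for $\eps\in\mathbb S$ and $(\rho,\zeta)$ in a fixed polydisc. The $s$-derivative of the difference of the two sides of \eqref{aux} is close to $-1$. So \eqref{stokes} shows that the two determinations of $s$ differ by $\OO(\eps^{-L-2}\e^{-1/\eps})$.

By Cauchy's estimates,
\[
s=s_0(\eps)+\sum_{k\ge1,\,j\ge0}\phi_{jk}(\eps)\rho^j\zeta^k,\qquad s_0,\phi_{jk}\in\mathcal A,\qquad |\phi_{jk}|\le C^{j+k}.
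\]
Here $W(\eps,s_0)=0$, $s_0(0)=I-L$ and $\phi_{01}(0)=-1/(2L)$. Put $c^0=1+\eps s_0\in\mathcal A$. For small $\eps>0$, \eqref{bif} shows that
\[
\bc=1+\eps\,s_+\big(\eps,\eps^L,\eps^{-2}\e^{-1/\eps}\big).
\]
This formula extends $\bc$ holomorphically to $\mathbb H$, where
\begin{equation}\label{gap}
\bc-c^0_+=-\frac{\e^{-1/\eps}}{2L\eps}\Big(1+\OO\big(\eps^{\min(1,L)}\big)\Big).
\end{equation}
Thus $\bc$ and $c^0$ have the same Gevrey-1 expansion $\hat c$. This proves (i), the summability in (iii), and \eqref{trans}.

\paragraph{Step 2: Large orders.}
Evaluate \eqref{stokes} at $s=s_{0,+}$. There
\[
W_+=0,\qquad b=\eps^L(1+\OO(\eps)),\qquad a=\frac{\e^{-1/\eps}}{2L\eps^2}(1+\OO(\eps)).
\]
Since $\partial_sW_-=-1+\OO(\eps)$, we have $s_{0,-}-s_{0,+}=N_1(0,b,a,\eps)(1+\OO(\eps))$. Lemma \ref{mono} and $\Gamma(1-L)=-L\Gamma(-L)$ now give, on $\mathbb H$,
\begin{equation}\label{jump}
\frac{c^0_+-c^0_-}{2\pi i}=(1+\OO(\eps))\times
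\begin{cases}
\dfrac{\eps^{L-1}\e^{-1/\eps}}{2\Gamma(1-L)},&L\notin\mathbb N,\\[3mm]
\dfrac{\eps^{-3}\e^{-2/\eps}}{4L^2},&L\in\mathbb N.
\end{cases}
\end{equation}
Inserting this into \eqref{disp} proves (ii). The radius of convergence of $\mathcal B\hat c$ is therefore $k_0$. By summability, the only possible singularity on the circle of convergence is $\xi=k_0$.

\paragraph{Step 3: Truncation.}
Let $\eps>0$ and $m=\lceil1/\eps\rceil$. Rotate the segment in \eqref{CH} to $\arg\tau=-\sqrt\eps$. On the rotated segment, $|\tau-\eps|\ge\eps^{3/2}/2$. For every $L$, \eqref{jump} gives $|c^0_+-c^0_-|\le C|\tau^{L-1}\e^{-1/\tau}|$. Expanding the Cauchy kernel to order $m$ and using Stirling's formula, we obtain
\[
\Big|c^0_+(\eps)-\sum_{n<m}c_n\eps^n\Big|\le C\eps^{m-3/2}\,\frac{\Gamma(m-L)}{(\cos\sqrt\eps)^{m-L}}+C\Big(\frac\eps r\Big)^m=\OO\big(\eps^{L-1}\e^{-1/\eps}\big).
\]
Together with \eqref{gap}, this proves \eqref{trunc}.

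\paragraph{Step 4: A space closed under change of determination.}
Let $\mathcal E$ consist of the functions on $\mathbb S$ of the form
\[
\Phi\big(\eps,\eps^L,s,(\partial_s^iW,\partial_s^iK)_{0\le i\le m}\big)\big|_{s=s_0(\eps)},
\]
where $m$ is arbitrary and $\Phi$ is holomorphic near the limit of its argument as $\eps\to0$. Let $\mathcal V$ be the linear span of the functions $\eps^\sigma\phi$, with $\sigma\in\mathbb R$ and $\phi\in\mathcal E$. We claim that for each $\phi\in\mathcal V$ and each choice of sign there are $\phi_k\in\mathcal V$ such that, for all $n\ge1$,
\begin{equation}\label{closed}
\phi_\mp=\sum_{k=0}^{n-1}\e^{-k/\eps}(\phi_k)_\pm+\OO\big(\eps^{-C_n}\e^{-n/\eps}\big)\qquad\text{on }\mathbb H.
\end{equation}

To see this, put $\chi=\eps^{-L-2}\e^{-1/\eps}$, so that $a=\eps^L\chi/(2Lc^2)$. Then \eqref{stokes} takes the form
\[
(W_-,K_-)=(W_+,K_+)+\chi\,\Psi(\eps,\eps^L,\chi,s,W_+,K_+),
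\]
with $\Psi$ holomorphic. Treat $\chi$ as an independent parameter. The zero $s_{0,-}$ of the first component is holomorphic and bounded for $\chi$ in a fixed disc, and it equals $s_{0,+}$ at $\chi=0$. Since $\partial_sW\to-1$, implicit differentiation shows that its Taylor coefficients in $\chi$ are the $+$ determinations of elements of $\mathcal E$.

By the chain rule, the same holds for $\partial_s^iW_-$ and $\partial_s^iK_-$ evaluated at $s_{0,-}$. It therefore holds for $\phi_-$ whenever $\phi\in\mathcal E$, since the two determinations of a power of $\eps$ differ by a constant factor. Taylor's theorem in $\chi$ gives \eqref{closed} for one sign. Using the inverse of $N$ gives it for the other.

For $\phi=c^0$ we have $\phi_0=c^0$. If $L\in\mathbb N$, then also $\phi_1=0$, by Lemma \ref{mono}.

\paragraph{Step 5: Continuation of the Borel transform.}
For $\phi\in\mathcal V$ define
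\[
\mathcal M_\pm\phi(\xi)=\int_{\beta_0}^{\infty\e^{i\vartheta}}\e^{\xi\beta}\phi_\pm(1/\beta)\,\dd\beta,\qquad |\vartheta|<\pi/2,\quad \re(\xi\e^{i\vartheta})<0,
\]
where $\beta_0>0$ is large and the path lies in the domain of $\phi_\pm$. Varying $\vartheta$ defines holomorphic functions on $\C\setminus[0,\infty)$. A change of $\beta_0$ adds an entire function.

Since $\phi$ is defined on $\mathbb S$, the path for $\mathcal M_+\phi$ can be rotated through all $\vartheta\in(-5\pi/2,\pi/2)$. Hence $\mathcal M_+\phi$ continues from the lower half-plane across $(0,\infty)$, and in the upper half-plane it becomes $\mathcal M_-\phi$ plus an entire function. Conversely, $\mathcal M_-\phi$ continues downwards across $(0,\infty)$ to $\mathcal M_+\phi$ plus an entire function.

Fix $n>k_0$. Let $\mathcal F_n$ be spanned by the functions holomorphic on $\C\setminus[n,\infty)$, together with all translates
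\[
\mathcal M_+\phi(\xi-k),\qquad \phi\in\mathcal V,\quad k\in\{k_0,\dots,n-1\}.
\]
Multiplication by $\e^{-k/\eps}$ translates $\xi$ by $k$. Also, the transform of the remainder in \eqref{closed} is holomorphic off $[n,\infty)$. So \eqref{closed} shows that replacing $\mathcal M_+$ by $\mathcal M_-$ in the definition gives the same space $\mathcal F_n$.

It follows that every element of $\mathcal F_n$ continues across each interval $(m,m+1)$ with $k_0\le m<n$, in either direction, to another element of $\mathcal F_n$. One uses the representation by $\mathcal M_+$ to cross upwards and the representation by $\mathcal M_-$ to cross downwards. Terms with $k>m$ are unaffected, and all elements are holomorphic across $(-\infty,k_0)$.

Summing \eqref{disp} shows that $2\pi i\,\mathcal B\hat c$ differs from $\mathcal M_+c^0-\mathcal M_-c^0$ by an entire function. By the end of Step 4, $\mathcal B\hat c\in\mathcal F_n$ for every $n$. A path in $\C\setminus\{k_0,k_0+1,\dots\}$ can be approximated by one which crosses the real axis finitely often and avoids $[n,\infty)$ for large $n$. Hence $\mathcal B\hat c$ continues along it. This proves (iii). \qed

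\section{Summary and outlook}\label{s6}

Theorem \ref{T1} describes the set of wave speeds at high activation energy, uniformly up to arbitrarily large Lewis numbers. Theorem \ref{T2} replaces smoothness of the minimum speed by an exact description. Both the divergence of the HAEA series and its failure to sum to $\bc$ originate at the cold boundary $\theta=0$. The first is caused by the monodromy $N$, and the second by the position $D$ of the strong unstable manifold. The integer Lewis numbers are exceptional because the outer fuel profile $Y=1-\theta^L$ then has no branch point, so that the monodromy of $w$ first appears at second order in the reaction rate.

We have not determined which integers larger than $k_0$ are actually singular points of $\mathcal B\hat c$. Theorem \ref{T2} concerns fixed $L$, and we have not studied the analogous expansions with $\eps L$ fixed. The stability of the waves is also not addressed here.

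\end{document}
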